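\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Mbf}{\mathbf{M}}
\newcommand{\Fbf}{\mathbf{F}}
\newcommand{\Gbf}{\mathbf{G}}
\newcommand{\Vbf}{\mathbf{V}}
\newcommand{\Dbf}{\mathbf{D}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\wkto}{\overset{*}{\rightharpoonup}}
\newcommand{\seg}[1]{[\![#1]\!]}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Len}{Len}
\DeclareMathOperator{\Diss}{Diss}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\interior}{int}

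\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theorem*}{Theorem}
{\theoremstyle{remark}\newtheorem*{remark}{Remark}}
\numberwithin{equation}{section}

\begin{document}

\title{The Glide Connectivity Theorem for Dislocations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This work proves a connectivity theorem for dislocations that can only glide on finitely many crystallographic slip planes. Suppose that every Burgers vector has at least two slip planes. We show that weak* convergence at constant excess volume can always be realised by glide, with vanishing slipped area and controlled dislocation length, if and only if no single Burgers vector is needed to generate the lattice. This criterion holds for face-centred and body-centred cubic crystals. The proof rests on a sharp isoperimetric inequality for glide. As a consequence, rate-independent evolutions of discrete dislocations without climb converge, in three dimensions, to evolutions of strain-gradient crystal plasticity with Schmid dissipation.
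\end{abstract}

\maketitle

\section{Introduction}\label{s:Intro}

Our starting point is the \emph{Space-Time Connectivity Theorem} of Bonicatto, Rindler and Turnbull~\cite{BRT25}, which we recall for $1$-currents in a convex set:

\begin{theorem*}
Let $K\subset\R^3$ be compact and convex, and let $T_j\wkto T$ be boundaryless normal $1$-currents in $K$ with uniformly bounded mass. Along a subsequence, there are normal $2$-currents $S_j$ in $[0,1]\times K$ with $\partial S_j=\delta_1\times T-\delta_0\times T_j$ and
\[
\Var(S_j)\to0,\qquad \limsup_{j\to\infty}\|S_j\|_{\mathrm L^\infty}\le C\limsup_{j\to\infty}\Mbf(T_j).
\]
\end{theorem*}

The counterpart for integral currents is due to Rindler~\cite{Rindler23}, and both results descend from the work of Federer and Fleming~\cite{FF60}. In the model of~\cite{HR22}, the current $S_j$ is a motion of dislocations. Its variation $\Var(S_j)$ is the area swept out, which controls the dissipated energy, and $\|S_j\|_{\mathrm L^\infty}$ is the greatest length of the dislocations during the motion. Connectivity is what allows one to pass to limits in the stability condition of a rate-independent evolution.

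These trajectories move dislocations in any direction that is convenient, which a crystal cannot do. A dislocation with Burgers vector $b$ can \emph{glide} on one of a few crystallographic planes containing $b$. Motion out of such planes requires \emph{climb}, which depends on the diffusion of atoms and is essentially absent at low temperature~\cite{HB11}. It is because of glide that plastic flow preserves volume and obeys Schmid's law. The existence and homogenisation theory built on connectivity~\cite{Rindler25,BRThom} nevertheless gives climb a finite cost; see, for instance, assumption (A2-v) in~\cite{BRThom}. The goal of the present paper is to decide when connectivity holds with glide alone, and to carry out the homogenisation in that case.

A \emph{crystal} consists of pairwise non-parallel Burgers vectors $b_1,\dots,b_m\in\R^3$ generating a three-dimensional lattice $\Bcal$, together with a finite set $\Scal$ of \emph{slip systems} $s=(b_s,\nu_s)$. Here $b_s$ is one of the Burgers vectors and $\nu_s\perp b_s$ is the unit normal of a slip plane. We assume that \emph{cross slip} is possible: every $b_i$ occurs with at least two non-parallel normals. As in~\cite{CGM15}, a discrete dislocation system, or \emph{$\Bcal$-cycle}, is a boundaryless integral $1$-current with multiplicities in $\Bcal$. Thus dislocations may react and form junctions. This is essential, since otherwise each line would conserve its projection along its own Burgers vector.

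A \emph{discrete glide path} is a continuous motion in which dislocations sweep out pieces of slip planes. Its \emph{length} is the total area swept out, and its \emph{width} is the greatest mass of the dislocations along the way (see Section~\ref{s:Slips}). Every glide path conserves the \emph{excess volume} $\Vbf(T)$, that is, the net volume of the extra atomic planes bounded by $T$. We write $\Fbf(T)$ for the least mass of an unconstrained filling of $T$, and we set
\begin{equation}\label{Ddef}
\Dbf(T):=\bigl(\Mbf(T)\Fbf(T)\bigr)^{1/3}+\Fbf(T)\log\Bigl(2+\frac{\Mbf(T)}{\Fbf(T)}\Bigr),\qquad \Dbf(0):=0.
\end{equation}
Our main result is:

\begin{theorem}[Glide Connectivity Theorem]\label{tm:Main}
Consider a crystal with cross slip, and let $K\subset\R^3$ be compact and convex with non-empty interior. The following are equivalent:
\begin{enumerate}
\item[(R)] Any $m-1$ of the Burgers vectors generate $\Bcal$.
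\item[(I)] Every $\Bcal$-cycle $T$ in $K$ with $\Vbf(T)=0$ can be reached from $0$ by a discrete glide path in $K$ of length at most $C\Dbf(T)$ and width at most $C\Mbf(T)$.
\item[(C)] Whenever $T_j\wkto T$ are $\Bcal$-cycles in $K$ with uniformly bounded mass and $\Vbf(T_j)=\Vbf(T)$, there are discrete glide paths in $K$ from $T_j$ to $T$ whose lengths tend to zero and whose widths have upper limit at most $C\limsup_j\Mbf(T_j)$.
\end{enumerate}
Here $C$ depends only on the crystal and $K$.
\end{theorem}

The redundancy condition (R) holds for the $\{111\}\langle110\rangle$ slip systems of face-centred cubic crystals, and for the $\{110\}\langle111\rangle$ systems of body-centred cubic crystals. In these materials, the excess volume is therefore the only invariant of glide. Each discrete glide path gives rise to a space-time integral current (Proposition~\ref{pp:SpaceTime}), so (C) strengthens the connectivity theorem for discrete dislocations.

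One may view (R) as a discrete counterpart of the classical criteria that count independent slip systems~\cite{vonMises28,GK63}, but it is not a condition of linear algebra. For dislocation \emph{fields}, we show that glide connectivity holds precisely when the tensors $b_s\otimes\nu_s$ span the trace-free matrices (Corollary~\ref{cr:Fields}). A crystal with Burgers vectors $e_1$, $e_2$, $e_3$, $e_1+e_2+2e_3$ and cross slip has this spanning property, yet it violates (R). Neither term in~\eqref{Ddef} can be dropped (Proposition~\ref{pp:Sharp}). In particular, the bi-Lipschitz equivalence between the deformation distance and the flat norm, proved in~\cite{BRT25}, is false for glide.

The inequality in (I) is strong enough to be used as the number of dislocations tends to infinity. Our second result, stated in full as Theorems~\ref{tm:Equality} and~\ref{tm:Evolution}, is:

\begin{theorem}\label{tm:Abbrv}
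Consider a crystal with cross slip that satisfies {\rm(R)}, and give each dislocation the weight $1/N$. As $N\to\infty$, the discrete glide distance converges continuously, on sets of bounded mass, to the dissipation distance of crystal plasticity. For the energies of Section~\ref{s:Evolution}, rate-independent evolutions by pure glide exist for every $N$. If their initial masses are bounded, then a subsequence converges to an evolution of strain-gradient crystal plasticity with plastic distortion $\sum_s\gamma_s\,b_s\otimes\nu_s$ and dissipation $\sum_s\tau_s|\dot\gamma_s|$.
\end{theorem}

The closest earlier result is the homogenisation theorem of~\cite{BRThom}, in which climb is allowed. A glide constraint is retained in~\cite{MPS17}, for point dislocations in the plane with a single slip direction. Static derivations of strain-gradient plasticity were given in~\cite{GLP10} in two dimensions and in~\cite{CGM23} for a single slip plane. In our energies, as in~\cite{BRThom}, the line tension is prescribed; for its derivation from elasticity in the dilute regime, see~\cite{CGO15}.

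We now describe the difficulty and the proof. Consider two small prismatic loops of opposite sign lying side by side. Their flat norm is tiny, but they cannot shrink by glide, and as they are they can only slide along their Burgers vector. An arbitrary cycle hides such loops at every scale. In Section~\ref{s:Multiscale} we write any cycle of zero excess volume as a series of rescaled copies of finitely many \emph{elementary cycles}. Summing the deformation theorem over dyadic scales is a familiar device (see, for example,~\cite{Young18}). Here we must in addition gather small loops into larger ones before moving them far, as in branched transport~\cite{Xia03}.

It remains to produce the elementary cycles by glide, which is done in Section~\ref{s:Iso}. The basic move changes the Burgers vector of a loop by sweeping shear loops across it, a mechanism that goes back to Eyre and Bullough~\cite{EB65}. With finitely many slip planes this works only approximately, and at first only for a sublattice of $\Bcal$. A contraction argument removes the approximation error, and an argument modulo primes, which is where the full strength of (R) enters, removes the restriction to a sublattice. Sections~\ref{s:Distance} and~\ref{s:Evolution} contain the consequences. The passage to the limit in the evolutions follows the scheme of~\cite{MRS08}.

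\section{Preliminaries}\label{s:Prelims}

We fix a crystal with cross slip, critical shear stresses $\tau_s>0$ for $s\in\Scal$, and a compact convex set $K$ with $0\in\interior K$. Constants $C,c>0$ depend only on these data unless we say otherwise. We write $B_R$ for the closed ball of radius $R$ about the origin.

\subsection{Vector-Valued Currents}
Our reference for currents is~\cite{Federer69}. All currents have compact support. An $\R^3$-valued current is a sum $X=\sum_{a=1}^3e_a\otimes X^a$, where $(e_a)$ is a basis of $\Bcal$ and the $X^a$ are ordinary currents, and we set $\Mbf(X):=\sum_a\Mbf(X^a)$. Another basis gives an equivalent mass. Using tangents and normals, we identify $1$- and $2$-currents of finite mass with matrix-valued measures. The boundary of a $2$-current is then its row-wise curl. We write $\theta_v$ for translation by $v$, and $X_{x,r}$ for the pushforward of $X$ under $y\mapsto x+ry$.

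A \textbf{dislocation field} is a boundaryless $\R^3$-valued $1$-current of finite mass. Given a lattice $\Lcal\subset\R^3$, an \textbf{$\Lcal$-cycle} is a field whose components in a basis of $\Lcal$ are integral. For any boundary $T$ we put
\[
\Fbf(T):=\inf\{\Mbf(A):\partial A=T\}.
\]
If $T$ lies in a compact convex set, then any filling can be projected into that set without increasing its mass. We shall use the following classical facts.

\begin{enumerate}
\item[(F1)] The fields in $K$ of mass at most $M$ form a weak* compact set, on which $\Fbf$ metrises the weak* topology and in which the $\Lcal$-cycles are closed. The same holds for $0$-dimensional boundaries. See~\cite{FF60} and~\cite[4.2.16, 4.2.17]{Federer69}.
\item[(F2)] An $\Lcal$-cycle $T$ has an $\Lcal$-valued integral filling of mass at most $C\Fbf(T)$, because real and integral fillings agree in codimension one~\cite{Federer74}. Moreover $\Fbf(T)\le C\Mbf(T)^2$ by the isoperimetric inequality. An $\Lcal$-valued $0$-dimensional boundary has a polyhedral filling with the same bound $C\Fbf(T)$, namely a minimal connection.
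\item[(F3)] If $f$ is Lipschitz and moves the points of $\supp T$ by at most $h$, then $\Fbf(f_*T-T)\le C(1+\mathrm{Lip}(f))\,h\,\Mbf(T)$. Similarly, mollification at scale $h$ changes a field by at most $Ch\Mbf(T)$ in $\Fbf$.
\item[(F4)] Call a chain \textbf{$r$-cellular} if it is an integer combination of edges, or of faces, of the grid $r\Z^3$. For every integral $1$-cycle $T$ there is an $r$-cellular cycle $P$ within distance $Cr$ of $\supp T$ with $\Mbf(P)\le C\Mbf(T)$ and $\Fbf(T-P)\le Cr\Mbf(T)$; see~\cite[4.2.9]{Federer69}. If an integral $2$-current $A$ has $r$-cellular boundary, then there is an $r$-cellular $A'$ within distance $Cr$ of $\supp A$ with $\partial A'=\partial A$ and $\Mbf(A')\le C\Mbf(A)$.
\end{enumerate}
For the last assertion, give each face the intersection number of $A$ with the edge of $y+r\Z^3$ that crosses it, and choose $y\in(0,r)^3$ by averaging.

The expression~\eqref{Ddef} is increasing in both $\Mbf$ and $\Fbf$. It tends to zero if $\Fbf\to0$ while $\Mbf$ stays bounded. For lattice cycles, (F2) gives
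\begin{equation}\label{Dfacts}
\Fbf(T)+\Fbf(T)^{1/2}\le C\Dbf(T),\qquad\text{and}\qquad \Dbf(T)\le C\Mbf(T)\quad\text{if }\Mbf(T)\le1.
\end{equation}

\subsection{Slips and Glide Paths}\label{s:Slips}
A \textbf{slip} is a family $\gamma=(\gamma_s)_{s\in\Scal}$ of compactly supported finite signed measures. Its norm, its plastic distortion and its dislocations are
\[
\|\gamma\|:=\sum_s\tau_s|\gamma_s|(\R^3),\qquad p(\gamma):=\sum_sb_s\otimes\nu_s\,\gamma_s,\qquad \partial\gamma:=\partial p(\gamma).
\]
Thus $\Fbf(\partial\gamma)\le C\|\gamma\|$. A slip is \textbf{discrete} if each $\gamma_s$ is an integer-valued density times $\Hcal^2$ on countably many planes normal to $\nu_s$. The discrete slips supported in a given compact set form a complete metric group. We define the rescaled slip $\gamma_{x,r}$ so that $p(\gamma_{x,r})=p(\gamma)_{x,r}$; its norm is $r^2\|\gamma\|$.

\begin{definition}
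A \textbf{glide path} from $T_0$ to $T_1$ is a norm-continuous curve of slips $(\gamma(t))_{t\in[0,1]}$ of finite length $\Len(\gamma)$, with $\gamma(0)=0$ and $T_0+\partial\gamma(1)=T_1$. Its \textbf{width} is $\sup_t\Mbf(T_0+\partial\gamma(t))$. The path is \textbf{discrete} if every $\gamma(t)$ is discrete.
\end{definition}

Given paths $\gamma_1,\gamma_2,\dots$ with summable lengths, we \textbf{concatenate} them by running $\gamma_i$ during $[1-2^{1-i},1-2^{-i}]$ and adding $\gamma_1(1)+\dots+\gamma_{i-1}(1)$ to it. The result is a path whose length is the sum of the lengths.

A cycle is \textbf{reachable} in a set $U$ if it is the end point of a discrete glide path of finite width which starts from $0$ and is supported in $U$. Such cycles form a group. If $\gamma$ is a discrete slip consisting of finitely many polygons in $U$, then $\partial\gamma$ is reachable in $U$: restrict $\gamma$ to a moving half-space whose normal is not parallel to any $\nu_s$.

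The next result relates glide paths to the trajectories of~\cite{Rindler23,BRT25}. We write $S(t)$ for the spatial projection of the slice of $S$ at time $t$, and $\Var(S;I)$ for the mass of the purely spatial part of $S$ over the times in $I$.

\begin{proposition}\label{pp:SpaceTime}
Let $\gamma$ be a glide path in $K$ from $T_0$ to $T_1$ of finite width, parameterised with constant speed. There is a normal $2$-current $S$ in $[0,1]\times K$ with
\[
\partial S=\delta_1\times T_1-\delta_0\times T_0,\qquad S(t)=T_0+\partial\gamma(t)\ \text{ for a.e.\ }t,
\]
and $\Var(S;I)\le C\Len(\gamma)|I|$ for every interval $I$. If $\gamma$ is discrete and $T_0$ is a $\Bcal$-cycle, then $S$ is integral.
\end{proposition}

\begin{proof}
Put $T(t):=T_0+\partial\gamma(t)$ and $t_j:=j/k$, and consider
\[
S_k:=\sum_{j=1}^k\Bigl(\seg{t_{j-1},t_j}\times T(t_{j-1})+\delta_{t_j}\times p\bigl(\gamma(t_j)-\gamma(t_{j-1})\bigr)\Bigr).
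\]
These currents have the required boundary and uniformly bounded mass. In the discrete case they are integral, by boundary rectifiability. Let $S$ be a weak* limit point. The formula for the slices follows because $T(\cdot)$ is $\Fbf$-continuous, the variation bound follows by lower semicontinuity, and integrality follows from the closure theorem.
\end{proof}

\subsection{The Excess Volume}
For $T=\partial A$ we define
\[
\Vbf(T):=\int\tr\dd A=\frac12\sum_aT^a\bigl(\det(e_a,x,\mathrm dx)\bigr).
\]
The second expression shows that $\Vbf$ does not depend on the filling, and that it is weak* continuous on fields in $K$. The first shows that $\Vbf$ is translation invariant, that $|\Vbf(T)|\le C\Fbf(T)$, and that
\begin{equation}\label{Vglide}
\Vbf(\partial\gamma)=0\qquad\text{for every slip }\gamma,
\end{equation}
since $b_s\cdot\nu_s=0$. Under $T\mapsto T_{x,r}$ the mass scales by $r$, while $\Fbf$ and $\Vbf$ scale by $r^2$.

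\section{Elementary Cycles and the Multiscale Deformation Theorem}\label{s:Multiscale}

The slip systems play no role in this section. Let $\Lcal$ be a lattice with a positively oriented basis $e_1,e_2,e_3$. Let $\square_1,\square_2,\square_3$ be the parallelograms at the origin spanned and oriented by $(e_2,e_3)$, $(e_3,e_1)$ and $(e_1,e_2)$. The \textbf{prismatic loops} $D_a:=e_a\otimes\partial\square_a$ all have the same positive excess volume, and we set $D:=D_3$. For $v\in\R$, we write $D^v$ for the loop $\pm D_{0,r}$ with excess volume $v$, where $D^0:=0$.

The \textbf{elementary cycles} of $\Lcal$ are the following cycles and their negatives:
\begin{equation}\label{Elementary}
e_a\otimes\partial\square_{a'}\quad(a\ne a'),\qquad D_a-D\quad(a=1,2),\qquad \theta_{e_a}D-D\quad(a=1,2,3).
\end{equation}
Each of them is non-zero and has zero excess volume.

\begin{theorem}[Multiscale Deformation Theorem]\label{tm:Multiscale}
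Let $\Lambda\ge1$. Every $\Lcal$-cycle $T$ in $K$ with $\Vbf(T)=0$ is the sum of a finite or $\Fbf$-convergent series
\[
T=\sum_i(E_i)_{x_i,r_i},
\]
where each $E_i$ is elementary, $B(x_i,\Lambda r_i)\subset K$, and
\[
\sum_ir_i^2\le C\Dbf(T),\qquad \Mbf\Bigl(\sum_{i\le k}(E_i)_{x_i,r_i}\Bigr)\le C\Mbf(T)\quad\text{for all }k.
\]
In particular, $r_i\le C\Mbf(T)$ for all $i$. The constant depends only on the basis, $K$ and $\Lambda$.
\end{theorem}

Applying one linear map to both points and multiplicities, and enlarging $\Lambda$, we may assume that $(e_a)$ is the standard basis. Set
\[
K^r:=\{x:B(x,(\Lambda+2)r)\subset K\}.
\]
This set is convex. If $B(0,c)\subset K$, then
\begin{equation}\label{Shrink}
(1-\vartheta)K+B(0,c\vartheta)\subset K\qquad\text{for }\vartheta\in(0,1).
\end{equation}
We can therefore fix a small dyadic number $r_*<1$ such that, for $r\le r_*$, the set $K^r$ contains $B_{2r}$ and each of its points is within distance $Cr$ of $K^{2r}\cap2r\Z^3$. We may decrease $r_*$ once more below. To prove Theorem~\ref{tm:Multiscale}, we first treat cellular cycles.

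\begin{lemma}\label{lm:Cellular}
Let $r\le r_*$ be dyadic. Let $Y$ be a sum of at most $n$ cycles of the form $\pm(e_a\otimes\partial\square_{a'})_{x,r}$ with $x\in K^r\cap r\Z^3$, where $a=a'$ is allowed, and suppose that $\Vbf(Y)=0$. Then $Y$ is a finite sum of cycles $(E_i)_{x_i,r_i}$ with $E_i$ elementary and $B(x_i,\Lambda r_i)\subset K$, such that all partial sums have mass at most $Crn$ and
\[
\sum_ir_i^2\le C\bigl(rn^{2/3}+r^2n\log(2/r)\bigr).
\]
\end{lemma}

\begin{proof}
We reduce $Y$ to zero by \emph{moves}. A move subtracts one cycle $E_{x,r'}$ and costs $(r')^2$. It suffices to bound the total cost, and the mass of the remaining cycle after each move.

Using at most $n$ moves of the first two kinds in~\eqref{Elementary}, we turn $Y$ into a sum of at most $n$ loops $\pm D_{x,r}$. Since $\Vbf(Y)=0$, the signs add up to zero. A move of the third kind shifts one loop by one step of the grid. Two points of $K^r\cap r\Z^3$ at distance $d$ are joined by at most $Cd/r$ steps which stay within $2r$ of $K^r$, so these moves satisfy the support condition.

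Suppose that we have $n'$ loops of size $r'<r_*$, based in $K^{r'}\cap r'\Z^3$, whose signs add up to zero. Order their base points so that the sum of consecutive distances is at most $C(n')^{2/3}$. This is achieved by visiting the cubes of side $(n')^{-1/3}$ in serpentine order (compare~\cite{Few55}). We travel along this route, picking up each loop and carrying it with us. Loops of opposite sign cancel when they meet.

Whenever we hold four loops of the same sign, we take them to a point $x\in K^{2r'}\cap2r'\Z^3$ at distance at most $Cr'$. We leave them at $x$, $x+r'e_1$, $x+r'e_2$ and $x+r'(e_1+e_2)$, where they add up to the single loop $\pm D_{x,2r'}$. This detour takes a bounded number of moves. At the end of the route, the signed number of loops that we hold is a multiple of four of modulus at most three, and so it is zero. We are left with at most $n'/4$ loops of size $2r'$ whose signs again add up to zero. The cost of this stage is at most
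\[
C\bigl(r'(n')^{2/3}+(r')^2n'\bigr).
\]

At the $k$-th stage we have $r'=2^kr$ and $n'\le4^{-k}n$. Hence the cost is at most $C(2^{-k/3}rn^{2/3}+r^2n)$, and the mass stays below $Crn$. After at most $\log_2(1/r)$ stages the loops have size $r_*$, and there are at most $Cr^2n$ of them. We carry them all to the origin, where they cancel, at a cost of at most $Cr^2n$. Adding the costs gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tm:Multiscale}]
Assume that $T\ne0$, and write $M:=\Mbf(T)$ and $F:=\Fbf(T)$, so that $F\le CM$. Let $\rho_0$ be the largest dyadic number not exceeding $\min\{F/M,r_*\}$. Then $\rho_0$ is comparable to $F/M$. Put $\rho_j:=2^{-j}\rho_0$.

Let $A$ be a large constant, and arrange that $Ar_*\le1/2$. We dilate $T$ by the factor $1-A\rho_j$ and apply (F4) to each component. This gives $\rho_j$-cellular cycles $P_j$ with
\[
\Mbf(P_j)\le CM,\qquad \Fbf(P_j-T)\le C\rho_jM.
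\]
Set $P_{-1}:=0$. Then $\Fbf(P_j-P_{j-1})\le C\rho_jM$ for all $j\ge0$; for $j=0$ we use that $F\le C\rho_0M$.

The cycle $P_j-P_{j-1}$ is $\rho_j$-cellular. It lies in the convex set $(1-A\rho_j)K+B_{C_0\rho_j}$, where $C_0$ does not depend on $A$. By (F2), projection onto this set, and (F4), it bounds a sum of at most $CM/\rho_j$ faces of the grid with multiplicities $\pm e_a$. By~\eqref{Shrink}, these faces lie in $K^{\rho_j}$ if $A$ is large enough.

Next we correct the volumes. We have $\Vbf(P_j)=k_j\rho_j^2$ for some $k_j\in\Z$, and $|k_j|\le CM/\rho_j$ because $\Vbf(P_j)=\Vbf(P_j-T)$. Define
\[
P_j':=P_j-k_jD_{0,\rho_j},\qquad P_{-1}':=0.
\]
Then $\Vbf(P_j')=0$, $\Mbf(P_j')\le CM$ and $\Fbf(P_j'-T)\le C\rho_jM$. Lemma~\ref{lm:Cellular} applies to $P_j'-P_{j-1}'$ with $r=\rho_j$ and some $n\le CM/\rho_j$. We list the resulting terms for $j=0,1,2,\dots$ in turn. Every partial sum is some $P_{j-1}'$ plus a cycle of mass at most $CM$, and
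\begin{align*}
\sum_ir_i^2&\le C\sum_{j\ge0}\bigl(\rho_j^{1/3}M^{2/3}+\rho_jM\log(2/\rho_j)\bigr)\\
&\le C\bigl(\rho_0^{1/3}M^{2/3}+\rho_0M\log(2/\rho_0)\bigr)\le C\Dbf(T).
\end{align*}
The series therefore converges absolutely in $\Fbf$, and its sum is $\lim_jP_j'=T$. The bound on $r_i$ follows by subtracting two consecutive partial sums.
\end{proof}

\section{The Glide Isoperimetric Inequality}\label{s:Iso}

In this section we prove the implication from (R) to (I):

\begin{theorem}[Glide Isoperimetric Inequality]\label{tm:Iso}
Assume {\rm(R)}. For every $\Bcal$-cycle $T$ in $K$ with $\Vbf(T)=0$, there is a discrete glide path in $K$ from $0$ to $T$ of length at most $C\Dbf(T)$ and width at most $C\Mbf(T)$.
\end{theorem}

\subsection{From Approximate to Exact Glide}
Let $\Lcal\subset\Bcal$ be a lattice with a chosen basis. An $\Lcal$-cycle $E$ is \textbf{almost reachable} if there is $R>0$ with the following property: for every $\delta>0$ we can write
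\begin{equation}\label{Almost}
E=E'+Y_1+\dots+Y_l,\qquad \sum_k\Dbf(Y_k)\le\delta,
\end{equation}
where $E'$ is reachable in $B_R$ and the $Y_k$ are $\Lcal$-cycles in $B_R$.

\begin{proposition}\label{pp:Contraction}
If the elementary cycles of $\Lcal$ are almost reachable, then the conclusion of Theorem~\ref{tm:Iso} holds for $\Lcal$-cycles, for every choice of $K$.
\end{proposition}

\begin{proof}
Take one radius $R\ge1$ that works for all elementary cycles. Fix an elementary $E$ and consider~\eqref{Almost} with $\delta$ small.

We first reduce to the case that each $Y_k$ has zero excess volume. Put $v_k:=\Vbf(Y_k)$, so that $\sum_kv_k=0$ by~\eqref{Vglide}. Since $|v_k|\le C\Fbf(Y_k)\le C\Mbf(Y_k)^2$, we have $\Dbf(Y_k-D^{v_k})\le C\Dbf(Y_k)$. The cycle $Y_0:=\sum_kD^{v_k}$ has zero excess volume. By~\eqref{Dfacts}, its mass is at most $C\sum_k\Fbf(Y_k)^{1/2}\le C\delta$, and so $\Dbf(Y_0)\le C\delta$.

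We apply Theorem~\ref{tm:Multiscale}, in $B_R$ and with $\Lambda=1$, to $Y_0$ and to each $Y_k-D^{v_k}$, and we interleave these finitely many series. For a sufficiently small $\delta$, now fixed, we obtain
\begin{equation}\label{SelfSimilar}
E=\partial\beta_E(1)+\sum_i(E_i)_{x_i,r_i},\qquad \sum_ir_i^2\le\frac14,\qquad |x_i|\le R.
\end{equation}
Here $\beta_E$ is a discrete glide path in $B_R$ starting from $0$, and the $E_i$, $x_i$ and $r_i$ depend on $E$. As there are finitely many $E$, we can choose $L,w<\infty$ such that each $\beta_E$ has length at most $L$ and width at most $w$, and such that $E$ and all partial sums of the right-hand side of~\eqref{SelfSimilar} have mass at most $w$.

Consider the families $(\gamma_E)_E$, indexed by the elementary cycles, of continuous curves of discrete slips in $B_{2R}$ which start at $0$ and have length at most $2L$. They form a complete metric space under the uniform distance. Define a map $\Theta$ on this space by letting $\Theta(\gamma)_E$ be the concatenation of $\beta_E$ and the curves $(\gamma_{E_i})_{x_i,r_i}$, $i=1,2,\dots$. Since $r_i\le1/2$, this curve stays in $B_{2R}$, and its length is at most $L+2L/4$. By~\eqref{SelfSimilar}, $\Theta$ is a contraction with constant $1/4$. Let $(\gamma_E)_E$ be its fixed point.

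Subtracting the fixed point equation at $t=1$ from~\eqref{SelfSimilar} gives
\[
E-\partial\gamma_E(1)=\sum_i\bigl(E_i-\partial\gamma_{E_i}(1)\bigr)_{x_i,r_i}.
\]
Thus the finite number $\max_E\Fbf(E-\partial\gamma_E(1))$ is at most a quarter of itself, and so $\partial\gamma_E(1)=E$.

It follows that, for every $t$, the cycle $\partial\gamma_E(t)$ is a cycle of mass at most $w$ plus at most one term $(\partial\gamma_{E_i}(t'))_{x_i,r_i}$. Iterating $k$ times, we write $\partial\gamma_E(t)$ as a cycle of mass at most $2w$ plus a remainder of flat norm at most $C4^{-k}$. By lower semicontinuity of the mass, $\gamma_E$ has width at most $2w$.

Finally, let $T$ be an $\Lcal$-cycle in $K$ with $\Vbf(T)=0$. We expand $T$ using Theorem~\ref{tm:Multiscale} with $\Lambda=2R$, and concatenate the corresponding paths $(\gamma_{E_i})_{x_i,r_i}$. The resulting path lies in $K$ and ends at $T$. Its length is at most $2L\sum_ir_i^2\le C\Dbf(T)$, and its width is at most $C\Mbf(T)+2w\sup_ir_i\le C\Mbf(T)$.
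\end{proof}

\subsection{Sheets}
A \textbf{sheet} is a current $\beta\otimes X$, where $\beta$ is an integer multiple of some $b_i$ and $X$ is an integral polyhedral $2$-chain in a plane parallel to $b_i$. This plane need not be a slip plane. For polyhedral cycles, we write $T\sim T'$ if $T-T'$ is the boundary of a finite sum of sheets. This relation preserves $\Vbf$.

Suppose that $\pi$ is an affine map which moves points parallel to $b_i$, such as a translation or a projection along $b_i$. Under the affine homotopy from the identity to $\pi$, every segment stays in a plane parallel to $b_i$. Hence, for every integral polyhedral $2$-chain $X$,
\begin{equation}\label{Slide}
\beta\otimes\partial X\sim\beta\otimes\partial\pi_*X\qquad\text{for }\beta\in\Z b_i.
\end{equation}
We call this \textbf{sliding} along $b_i$. The next lemma is the only place where cross slip is used.

\begin{lemma}\label{lm:Staircase}
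Let $Q$ be a finite sum of sheets in $B_R$, each with multiplicity $\beta$ in a lattice $\Lcal$. For every $\delta>0$ we have $\partial Q=E'+Y$, where $E'$ is reachable in $B_{R+1}$ and $Y$ is an $\Lcal$-cycle in $B_{R+1}$ with $\Dbf(Y)\le\delta$.
\end{lemma}

\begin{proof}
Consider one sheet $\beta\otimes X$, lying in the plane $x_0+\mathrm{span}\{b_i,v\}$. Let $\nu$ and $\nu'$ be non-parallel slip normals for $b_i$, and write $v=v_1+v_2$ with $v_1\perp\nu$ and $v_2\perp\nu'$. Let $\sigma_k\colon\R\to\R^3$ be the staircase with $\sigma_k(0)=0$ whose derivative is alternately $2v_1$ and $2v_2$ on intervals of length $1/(2k)$. The maps
\[
f_k(x_0+\lambda b_i+\vartheta v):=x_0+\lambda b_i+\sigma_k(\vartheta)
\]
are uniformly Lipschitz, and they differ from the identity by $O(1/k)$.

The chain $(f_k)_*X$ consists of polygons normal to $\nu$ or $\nu'$. Thus $\beta\otimes(f_k)_*X$ is the plastic distortion of a polyhedral discrete slip, and its boundary is reachable. By (F3), the error $\beta\otimes(\partial X-(f_k)_*\partial X)$ has bounded mass and flat norm $O(1/k)$. We sum over the sheets and take $k$ large.
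\end{proof}

\begin{lemma}\label{lm:Four}
Let $e_1,e_2,e_3$ be a positively oriented basis of a lattice $\Lcal$, and put $e_4:=-e_1-e_2-e_3$. Suppose that each of $e_1,\dots,e_4$ is an integer multiple of a Burgers vector. Then every elementary cycle of $\Lcal$ bounds a finite sum of sheets with multiplicities $\pm e_1,\dots,\pm e_4$.
\end{lemma}

\begin{proof}
For $a\ne a'$, the current $e_a\otimes\square_{a'}$ is itself a sheet. For the other cycles we use coordinates with respect to the basis. Fix $t\in\R$. The plane $\{x_3=x_1+t\}$ is parallel to both $e_2$ and $e_4$. Let $X$ be the projection of $\square_3$ onto this plane along $e_3$. Then
\[
(e_1+e_3)\otimes X=-e_2\otimes X-e_4\otimes X
\]
is a sum of sheets. The projection of $X$ onto $\{x_1=0\}$ along $e_1$ is $-\theta_{te_3}\square_1$. Using~\eqref{Slide} twice, we obtain
\[
D_3\sim e_3\otimes\partial X\sim-e_1\otimes\partial X\sim\theta_{te_3}D_1.
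\]
The same argument shows that $D_a\sim\theta_{te_a}D_{a'}$ whenever $a\ne a'$. Taking $t=0$ and $t=1$ gives $D_a\sim D$ and $\theta_{e_a}D\sim D$ for $a=1,2$. Lastly, $\theta_{e_3}D\sim D$ by sliding.
\end{proof}

\subsection{Division by a Prime}
Lemma~\ref{lm:Four} already covers cubic crystals. For the general case we shall need the following result:

\begin{lemma}\label{lm:Divide}
Assume {\rm(R)} and let $q$ be prime. There is a constant $C_q$ such that, for every polyhedral $\Bcal$-cycle $T$ in $B_R$ and every $\delta>0$,
\[
T=\partial Q+qT'+Y,\qquad \Dbf(Y)\le\delta.
\]
Here $Q$ is a finite sum of sheets, $T'$ and $Y$ are polyhedral $\Bcal$-cycles, and all three lie in $B_{C_qR}$.
\end{lemma}

\begin{proof}
Write $T\equiv T''$ if $T-T''\sim qT'$ for some polyhedral $\Bcal$-cycle $T'$. Every relation below is a sum of terms, each obtained by a bounded number of projections along Burgers vectors onto fixed planes through the origin and of translations by vectors of length $O(R)$. The statement about supports will therefore be automatic.

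Since the $b_i$ generate $\Bcal$, the cycle $T$ is a sum of cycles $b\otimes\partial X$, with $b$ a Burgers vector and $X$ an integral polyhedral chain in $B_R$. Fix such a $b$. By (R), the other Burgers vectors span the three-dimensional vector space $\Bcal/q\Bcal$. Hence
\begin{equation}\label{Relation}
b=\sum_{j\in J}k_jb_j\mod q\Bcal,
\end{equation}
where $k_j\in\Z$, the set $J$ has at most three elements, and no $b_j$ with $j\in J$ is parallel to $b$.

We claim that there are a plane $\Pi$ through the origin, transversal to $b$, and a non-zero $w\in\Pi$ such that
\begin{equation}\label{Invariance}
b\otimes\partial\theta_{hw}X\equiv b\otimes\partial X\qquad\text{for all }h\in\R\text{ and all }X\text{ in }\Pi.
\end{equation}

\textbf{Case 1.} Suppose that $b$ and the $b_j$, $j\in J$, span $\R^3$. Then two of the $b_j$ span a plane $\Pi$ transversal to $b$. If $X$ is parallel to $\Pi$, the corresponding two terms of~\eqref{Relation} yield sheets. If there is no third term, then $b\otimes\partial X\equiv0$ and any $w$ will do. Otherwise, let $k'b'$ be the third term, and let $w\ne0$ be the projection of $b'$ onto $\Pi$ along $b$. Sliding along $b'$ and then along $b$, we find that
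\[
b\otimes\partial X\equiv k'b'\otimes\partial X\equiv k'b'\otimes\partial\theta_{hb'}X\equiv b\otimes\partial\theta_{hb'}X\equiv b\otimes\partial\theta_{hw}X.
\]

\textbf{Case 2.} Suppose that $b$ and the $b_j$ lie in one plane. Choose $w$ in this plane, not parallel to $b$, and choose $\Pi\ni w$ transversal to $b$. For each $j\in J$ there is a real multiple $v_j$ of $b_j$ with $v_j-w$ parallel to $b$.

Write $\Delta_v:=\theta_v-\mathrm{id}$. By sliding, $\Delta_{hv_j}$ annihilates every cycle $b_j\otimes\partial X$ modulo $\equiv$. These operators commute, so~\eqref{Relation} shows that $\prod_{j\in J}\Delta_{hv_j}$ annihilates $b\otimes\partial X$. On cycles with Burgers vector $b$, the operators $\Delta_{hv_j}$ and $\Delta_{hw}$ agree modulo $\equiv$, again by sliding. Thus $\Delta_{hw}^3(b\otimes\partial X)\equiv0$. Since $q^2\ge3$ and $(z-1)^{q^2}=z^{q^2}-1$ in $(\Z/q\Z)[z]$, we conclude that
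\[
\Delta_{q^2hw}(b\otimes\partial X)\equiv\Delta_{hw}^{q^2}(b\otimes\partial X)\equiv0.
\]
As $h\in\R$ is arbitrary, this proves~\eqref{Invariance}.

Now let $X\subset\Pi$ be a parallelogram with one side parallel to $w$. It is the sum of $q$ strips which are translates of one another along $w$. Hence $b\otimes\partial X\equiv0$ by~\eqref{Invariance}. A general $X$ may be slid into $\Pi$, and then approximated by a cellular chain $X'$ of a fine grid in $\Pi$ with one axis parallel to $w$. As the mesh tends to zero, $\Mbf(\partial X-\partial X')$ stays bounded and $\Mbf(X-X')\to0$. We take $Y$ to be the sum of the errors $b\otimes\partial(X-X')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tm:Iso}]
View the Burgers vectors as points of the projective plane. By (R), they are not contained in the union of a line and a point. Take a line that contains as many of them as possible, and two points off this line. Then some two points on the line, together with the latter two, are in general position.

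The corresponding four Burgers vectors satisfy an integer relation in which no coefficient vanishes. Suitable multiples of them therefore satisfy the hypotheses of Lemma~\ref{lm:Four} for some lattice $\Lcal\subset\Bcal$. By Lemmas~\ref{lm:Staircase} and~\ref{lm:Four} and Proposition~\ref{pp:Contraction}, the theorem holds for $\Lcal$-cycles.

Choose $k\in\N$ with $k\Bcal\subset\Lcal$. Let $E$ be an elementary cycle of $\Bcal$ and let $\delta>0$ be small. We apply Lemma~\ref{lm:Divide} once for each prime factor of $k$, counted with multiplicity, each time to the cycle $T'$ from the previous step. This gives
\[
E=\partial Q+kT'+Y_1+\dots+Y_l,\qquad \sum_i\Dbf(Y_i)\le\delta,
\]
where $Q$ is a finite sum of sheets and everything lies in a ball independent of $\delta$.

Put $v:=\Vbf(T')$. Then $k|v|\le\sum_i|\Vbf(Y_i)|\le C\delta$, and so $\Dbf(kD^v)\le C\sqrt\delta$ by~\eqref{Dfacts}. The cycle $k(T'-D^v)$ is an $\Lcal$-cycle of zero excess volume, and hence it is reachable in a fixed ball. Treating $\partial Q$ with Lemma~\ref{lm:Staircase}, we see that $E$ is almost reachable. Proposition~\ref{pp:Contraction}, now applied to $\Bcal$, completes the proof.
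\end{proof}

\subsection{Sharpness}
Both terms in~\eqref{Ddef} are detected by a pair of prismatic loops.

\begin{proposition}\label{pp:Sharp}
Fix distinct points $x_0,x_1\in\interior K$. For $N\in\N$ and small $r>0$, let $T:=N(D_{x_0,r}-D_{x_1,r})$, where $D$ is the prismatic loop of $\Bcal$. Every slip with $\partial\gamma=T$ satisfies $\|\gamma\|\ge cNr^2\log(1/r)$. If $\gamma$ is discrete, then also $\|\gamma\|\ge c\sqrt N\,r$.
\end{proposition}

For this cycle, $\Mbf(T)$ is comparable to $Nr$ and $\Fbf(T)\le CNr^2$. Hence
\[
\Dbf(T)\le C\bigl(N^{2/3}r+Nr^2\log(1/r)\bigr).
\]
Theorem~\ref{tm:Iso} is thus optimal both for $N=1$, where the first term dominates, and for $N\ge r^{-3}$, where the second does.

\begin{proof}
Let $A$ be the flat filling of the two loops. Then $A-p(\gamma)=Du$ for some $u\in\mathrm{BV}(\R^3;\R^3)$, which may be taken $\Bcal$-valued if $\gamma$ is discrete. Taking traces gives $\operatorname{div}u=\tr A$. So, for a.e.\ radius $\rho$ between $Cr$ and a fixed $\rho_0$, the flux of $u$ through $\Sigma_\rho:=\partial B(x_0,\rho)$ is comparable to $Nr^2$.

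Let $\bar u$ be a median of $u$ on $\Sigma_\rho$, taken componentwise in the lattice basis. Constants have no flux, so $\int_{\Sigma_\rho}|u-\bar u|\ge cNr^2$. By the Poincar\'e inequality, the variation of $u$ on $\Sigma_\rho$ is at least $cNr^2/\rho$. In the discrete case we can take $\bar u\in\Bcal$, so that $|u-\bar u|^2\ge c|u-\bar u|$. The Sobolev--Poincar\'e inequality on the sphere then bounds the same variation from below by $c\sqrt N\,r$. We integrate over $\rho$ and use that $Du=-p(\gamma)$ on the annulus.
\end{proof}

\section{The Glide Distance}\label{s:Distance}

For a field $T$ in $K$ we define
\begin{align*}
\Gbf(T)&:=\inf\{\|\gamma\|:\gamma\text{ is a discrete slip in }K,\ \partial\gamma=T\},\\
\Gbf_\infty(T)&:=\inf\{\|\gamma\|:\gamma\text{ is a slip in }K,\ \partial\gamma=T\}.
\end{align*}
Both quantities are even and subadditive, and $c\Fbf\le\Gbf_\infty\le\Gbf$. By weak* compactness of measures, the second infimum is attained whenever it is finite. For the same reason,
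\begin{equation}\label{Glsc}
\Gbf_\infty(\alpha)\le\liminf_{N\to\infty}\frac{\Gbf(T_N)}N\qquad\text{whenever }\frac{T_N}N\wkto\alpha.
\end{equation}

\subsection{Dislocation Fields}\label{s:Fields}
A \textbf{line tension} is a continuous function $\psi\colon\Bcal\times\mathbb S^2\to[0,\infty)$ which is even in each variable, subadditive in the first, and satisfies $c|\beta|\le\psi(\beta,t)\le C|\beta|$. For a $\Bcal$-valued rectifiable current with multiplicity $\beta$ and tangent $t$, set $\Psi(T):=\int\psi(\beta,t)\dd\Hcal^1$. The formula
\[
g(X):=\inf\Bigl\{\sum_k\lambda_k\psi(\beta_k,t_k):X=\sum_k\lambda_k\,\beta_k\otimes t_k,\ \lambda_k\ge0\Bigr\}
\]
defines a norm on matrices. For a field $\alpha$, we put $\Psi_\infty(\alpha):=\int g(\mathrm d\alpha/\mathrm d|\alpha|)\dd|\alpha|$. This functional is weak* lower semicontinuous, and $\Psi_\infty\le\Psi$ on $\Bcal$-cycles.

Apart from the volume constraint, the following approximation is known; see~\cite{FG25} and, for convex line tensions,~\cite{BRTstrict}. We include a short proof.

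\begin{lemma}\label{lm:Approx}
Let $\alpha$ be a field in $K$ with $\Vbf(\alpha)=0$. There are polyhedral $\Bcal$-cycles $P_N$ in $K$ with
\[
\Vbf(P_N)=0,\qquad \frac{P_N}N\wkto\alpha,\qquad \limsup_{N\to\infty}\frac{\Psi(P_N)}N\le\Psi_\infty(\alpha).
\]
\end{lemma}

\begin{proof}
Shrinking and mollifying preserve the condition $\Vbf=0$ and do not increase $\Psi_\infty$. By a diagonal argument, we may thus assume that $\alpha$ is smooth and supported in $\interior K$.

Fix $\delta>0$. We approximate $\alpha$ by a piecewise constant function, decompose each value as in the definition of $g$, and exhaust each piece by suitably rotated cubes. This yields a finite sum
\[
\alpha'=\sum_k\lambda_k\,\beta_k\otimes t_k\,\mathbf 1_{C_k},\qquad \Mbf(\alpha'-\alpha)\le\delta,\qquad \sum_k\lambda_k\psi(\beta_k,t_k)|C_k|\le\Psi_\infty(\alpha)+\delta,
\]
where $C_k\subset K$ is a cube with an edge parallel to $t_k$.

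Fill each $C_k$ with equidistributed segments parallel to $t_k$, of multiplicity $\beta_k$ and total length $N\lambda_k|C_k|+O(1)$. The resulting chain $X_N$ satisfies $X_N/N\wkto\alpha'$ and $\partial X_N/N\wkto\partial(\alpha'-\alpha)$, with bounded masses. By (F1) and (F2), we can close up $X_N$ with a polyhedral chain in $K$ of mass at most $(C\delta+o(1))N$.

Letting $\delta\to0$ slowly, we obtain cycles with all the required properties, except that their excess volume is only $o(N)$. We cancel it by adding $o(N)$ copies of a fixed prismatic loop in $K$ and one smaller loop.
\end{proof}

\begin{corollary}\label{cr:Fields}
Let $\Scal$ be any finite family of slip systems, with or without cross slip. The estimate
\[
\Gbf_\infty(\alpha)\le C\,\Fbf(\alpha)\log\Bigl(2+\frac{\Mbf(\alpha)}{\Fbf(\alpha)}\Bigr)
\]
holds for all non-zero fields in $K$ with $\Vbf(\alpha)=0$ if and only if the tensors $b_s\otimes\nu_s$ span the trace-free matrices. This is the case for every crystal with cross slip that satisfies {\rm(R)}.
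\end{corollary}

\begin{proof}
Consider first a crystal with cross slip that satisfies (R). We apply Theorem~\ref{tm:Iso} to the cycles of Lemma~\ref{lm:Approx} with $\psi(\beta,t)=|\beta|$. The first term of $\Dbf(P_N)$ is $O(N^{2/3})$, so the estimate follows from~\eqref{Glsc}.

In particular, $\alpha$ has a trace-free filling in $K$ whose mass obeys the stated bound. Such a filling can be expanded, with comparable norm, in any family of tensors that spans the trace-free matrices.

Conversely, suppose that the estimate holds. Let $X$ be trace-free and let $\phi\in\mathrm C_c^\infty(\interior K)$ have integral one. There is a slip with $\partial\gamma=\partial(X\phi)$. Then $p(\gamma)-X\phi$ is the gradient of a compactly supported function, and so $X=\int\mathrm dp(\gamma)$ lies in the span.
\end{proof}

If $\partial\gamma=\alpha_1-\alpha_0$, then the glide path $t\mapsto t\gamma$ from $\alpha_0$ to $\alpha_1$ has length $\|\gamma\|$ and width $\max\{\Mbf(\alpha_0),\Mbf(\alpha_1)\}$. Together with (F1) and Proposition~\ref{pp:SpaceTime}, Corollary~\ref{cr:Fields} therefore gives the Space-Time Connectivity Theorem for fields of equal excess volume, with glide only.

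\subsection{The Equality Theorem}
In the limit of many dislocations, discreteness has no effect on the cost of glide:

\begin{theorem}[Equality Theorem]\label{tm:Equality}
Assume {\rm(R)}. Let $T_N$ be $\Bcal$-cycles in $K$ with $\Vbf(T_N)=0$, $\sup_N\Mbf(T_N)/N<\infty$ and $T_N/N\wkto\alpha$. Then
\[
\lim_{N\to\infty}\frac{\Gbf(T_N)}N=\Gbf_\infty(\alpha).
\]
The same holds along any subsequence of the integers $N$.
\end{theorem}

\begin{proof}
In view of~\eqref{Glsc}, only the upper bound needs proof. Here we allow constants to depend on the sequence. By Corollary~\ref{cr:Fields} there is a slip $\gamma$ in $K$ with $\partial\gamma=\alpha$ and $\|\gamma\|=\Gbf_\infty(\alpha)<\infty$.

Fix a small $h>0$. We shrink $\gamma$ by a factor $1-Ch$ and mollify it at scale $h$. This gives a slip $f=(f_s)_s$ with smooth densities supported in $K$ such that
\[
\|f\|\le\|\gamma\|,\qquad \|\nabla f_s\|_{\mathrm L^1}\le C/h,\qquad \Fbf(\partial f-\alpha)\le Ch.
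\]
For $\vartheta\in(0,1)$, let $\gamma_{N,s}$ be the measure with density $\lfloor\sqrt Nf_s+\vartheta\rfloor$ with respect to $\Hcal^2$ on the planes $\{x\cdot\nu_s=k/\sqrt N\}$, $k\in\Z$. Then $\gamma_N$ is a discrete slip in $K$, and by convergence of Riemann sums we have $\gamma_N/N\wkto f$ and $\|\gamma_N\|/N\to\|f\|$. By the coarea formula on each plane, we can choose $\v=\vartheta_N$ so that $\limsup_N\Mbf(\partial\gamma_N)/N\le C/h$.

The $\Bcal$-cycle $Y_N:=T_N-\partial\gamma_N$ has zero excess volume. By (F1),
\[
\limsup_{N\to\infty}\frac{\Mbf(Y_N)}N\le\frac Ch,\qquad \limsup_{N\to\infty}\frac{\Fbf(Y_N)}N\le Ch.
\]
Theorem~\ref{tm:Iso} now gives
\[
\limsup_{N\to\infty}\frac{\Gbf(T_N)}N\le\|f\|+\limsup_{N\to\infty}\frac{\Gbf(Y_N)}N\le\Gbf_\infty(\alpha)+Ch\log(2+h^{-2}).
\]
We conclude by letting $h\to0$.
\end{proof}

\subsection{The Glide Connectivity Theorem}
We can now complete the proof of the main result.

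\begin{proof}[Proof of Theorem~\ref{tm:Main}]
After a translation, we may assume that $0\in\interior K$. Theorem~\ref{tm:Iso} shows that (R) implies (I).

Assume (I) and let $T_j\wkto T$ be as in (C). By (F1), we have $\Fbf(T-T_j)\to0$, and hence $\Dbf(T-T_j)\to0$. A path from $0$ to $T-T_j$ is also a path from $T_j$ to $T$. As such, its width is at most $\Mbf(T_j)+C\Mbf(T-T_j)$. Since $\Mbf(T)\le\liminf_j\Mbf(T_j)$, we obtain (C).

Finally, suppose that (R) fails; say $b_2,\dots,b_m$ generate a proper subgroup of $\Bcal$. The quotient by this subgroup is a non-trivial cyclic group generated by $b_1$. Hence there are a prime $q$ and a linear map $h\colon\R^3\to\R$, integer-valued on $\Bcal$, such that $q$ divides $h(b_2),\dots,h(b_m)$ but not $h(b_1)$.

Let $\pi$ be a projection along $b_1$ onto a plane. Let $X$ be the difference of two translates of a square in this plane, with disjoint supports. Then $T:=b_1\otimes\partial X$ has zero excess volume. Suppose that $T=\partial\gamma$ for a discrete slip $\gamma$, and let $Q_s$ be the integer rectifiable current $\nu_s\gamma_s$. We apply $h$ to the multiplicities and push forward by $\pi$. The constancy theorem yields
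\[
h(b_1)X=\sum_sh(b_s)\,\pi_*Q_s.
\]
The terms with $b_s=b_1$ vanish, because their planes are parallel to $b_1$. All other terms have multiplicities divisible by $q$, which is a contradiction. The same argument applies to the cycles $T_{0,1/j}$, which converge to $0$ in mass. Thus (C) fails.
\end{proof}

\section{Rate-Independent Evolutions by Pure Glide}\label{s:Evolution}

Throughout this section we assume (R). The set $K$ is the plastic zone of an infinite elastic crystal.

\subsection{The Model}
Let $\mathbb C$ be an elasticity tensor, symmetric and positive definite on symmetric matrices. The \textbf{elastic strain} of a field $\alpha$ is $e[\alpha]:=\operatorname{sym}\beta$, where $\beta$ is the decaying solution of
\[
\operatorname{curl}\beta=-\alpha,\qquad \operatorname{div}(\mathbb C\operatorname{sym}\beta)=0\qquad\text{in }\R^3
\]
(see~\cite[Theorem~4.1]{CGO15}). The map $\alpha\mapsto e[\alpha]$ is a Fourier multiplier, homogeneous of degree $-1$ and smooth away from the origin. The \textbf{elastic energy} is
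\[
W(\alpha):=\frac12\int\mathbb Ce[\alpha]:e[\alpha]\dd x\in[0,\infty].
\]
Suppose that $\alpha_j\wkto\alpha$ with bounded masses and supports. Then the Fourier transforms converge pointwise and boundedly. Consequently $W(\alpha)\le\liminf_jW(\alpha_j)$, and $e[\alpha_j]\rightharpoonup e[\alpha]$ in $\mathrm L^2$ if the energies are bounded.

Let $\varphi_h$ denote a standard mollifier at scale $h$. We fix core radii $\eps_N\to0$ with $|\log\eps_N|/N\to0$, and a loading $\sigma\in\mathrm C^1([0,1];\mathrm L^2(\R^3;\R^{3\times3}_{\mathrm{sym}}))$. We also fix a line tension $\psi$ such that $\Psi$ is weak* lower semicontinuous on $\Bcal$-cycles of bounded mass. This holds, for instance, if $\psi(\beta,t)$ is a norm of $\beta\otimes t$; see~\cite{CGM15} for the general condition.

The states are those that can be produced from a perfect crystal by glide:
\begin{align*}
\Zcal_N&:=\{T/N:T\text{ is a }\Bcal\text{-cycle in }K,\ \Vbf(T)=0\},\\
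\Zcal_\infty&:=\{\alpha:\alpha\text{ is a field in }K,\ \Vbf(\alpha)=0\}.
\end{align*}
On these spaces we consider the energies
\begin{align*}
\Ecal_N(t,\alpha)&:=W(\varphi_{\eps_N}*\alpha)+\frac{\Psi(N\alpha)}N-\int\sigma(t):e[\varphi_{\eps_N}*\alpha]\dd x,\\
\Ecal_\infty(t,\alpha)&:=W(\alpha)+\Psi_\infty(\alpha)-\int\sigma(t):e[\alpha]\dd x,
\end{align*}
where $\Ecal_\infty:=\infty$ if $W(\alpha)=\infty$, and the distances
\[
d_N(\alpha,\alpha'):=\frac{\Gbf(N(\alpha'-\alpha))}N,\qquad d_\infty(\alpha,\alpha'):=\Gbf_\infty(\alpha'-\alpha).
\]
Only glide on the given slip planes enters the definition of $d_N$.

Let $N\in\N\cup\{\infty\}$. Following~\cite{MR15}, a map $\alpha\colon[0,1]\to\Zcal_N$ is an \textbf{energetic solution} if, for every $t\in[0,1]$,
\begin{gather}
\Ecal_N(t,\alpha(t))\le\Ecal_N(t,\hat\alpha)+d_N(\alpha(t),\hat\alpha)\qquad\text{for all }\hat\alpha\in\Zcal_N,\label{Stab}\\
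\Ecal_N(t,\alpha(t))+\Diss_N(\alpha;[0,t])=\Ecal_N(0,\alpha(0))+\int_0^t\partial_t\Ecal_N(t',\alpha(t'))\dd t'.\label{Balance}
\end{gather}
Here $\Diss_N$ denotes the variation with respect to $d_N$. A state satisfying~\eqref{Stab} is called \textbf{stable} at time $t$. For example, $0$ is stable at time $0$ if $\sigma(0)=0$.

\subsection{The Homogenisation Theorem}
The full form of the second part of Theorem~\ref{tm:Abbrv} is as follows.

\begin{theorem}[Homogenisation Theorem]\label{tm:Evolution}
\leavevmode
\begin{enumerate}
\item[(a)] For every $N\in\N$, every state that is stable at time $0$ is the initial value of an energetic solution.
\item[(b)] Let $\alpha_N$ be energetic solutions with $\sup_N\Mbf(\alpha_N(0))<\infty$. Then there are a subsequence and an energetic solution $\alpha$ for $N=\infty$ such that, for every $t\in[0,1]$,
\begin{gather*}
\alpha_N(t)\wkto\alpha(t),\qquad \Ecal_N(t,\alpha_N(t))\to\Ecal_\infty(t,\alpha(t)),\\
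\Diss_N(\alpha_N;[0,t])\to\Diss_\infty(\alpha;[0,t]).
\end{gather*}
\item[(c)] There are slips $\gamma(t)$ in $K$ such that, for every $t\in[0,1]$,
\[
\alpha(t)=\alpha(0)+\operatorname{curl}\sum_sb_s\otimes\nu_s\,\gamma_s(t),
\]
and the variation of $\gamma$ on $[0,t]$ in the norm $\sum_s\tau_s|\gamma_s|(\R^3)$ equals $\Diss_\infty(\alpha;[0,t])$.
\end{enumerate}
\end{theorem}

By (b) and (c), the slips $\gamma$ form an energetic solution of strain-gradient crystal plasticity with Schmid dissipation. To prove the theorem, we shall need recovery sequences for the energy.

\begin{lemma}\label{lm:Recovery}
For every $\alpha\in\Zcal_\infty$ with $W(\alpha)<\infty$, there are $\alpha_N\in\Zcal_N$ of uniformly bounded mass with $\alpha_N\wkto\alpha$ and $\Ecal_N(t,\alpha_N)\to\Ecal_\infty(t,\alpha)$ for all $t$.
\end{lemma}

\begin{proof}
By the lower semicontinuity of $W$ and $\Psi_\infty$, and the weak convergence of strains, it suffices to achieve
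\begin{equation}\label{RecGoal}
\limsup_{N\to\infty}\Bigl(W(\varphi_{\eps_N}*\alpha_N)+\frac{\Psi(N\alpha_N)}N\Bigr)\le W(\alpha)+\Psi_\infty(\alpha).
\end{equation}
A dilation by $\vartheta<1$ multiplies $W$ and $\Psi_\infty$ by $\vartheta$. We may therefore assume that $\alpha$ lies in $\vartheta K$. Let $(P_n)_n$ be given by Lemma~\ref{lm:Approx} in $\vartheta K$, and fix $n$ and a small $h>0$.

Since $P_n$ is a finite sum of segments, we have $\int_{|\xi|=\rho}|\widehat{P_n}|^2\dd\Hcal^2\le C_n\min\{\rho^2,\rho\}$. It follows that $W(\varphi_\eps*P_n)\le C_n|\log\eps|$ for $\eps\le1/2$.

Let $J:=\lfloor N/n\rfloor$, let $y_1,\dots,y_J$ be independent random points with density $\varphi_h$, and set
\[
\alpha_N:=\frac1N\sum_{j=1}^J\theta_{y_j}P_n\in\Zcal_N.
\]
For every choice of the points,
\[
\frac{\Psi(N\alpha_N)}N\le\frac{\Psi(P_n)}n,\qquad \Fbf\Bigl(\alpha_N-\frac{P_n}n\Bigr)\le Ch\,\frac{\Mbf(P_n)}n+o(1)\quad\text{as }N\to\infty.
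\]
The energy $W$ is a translation-invariant quadratic form which does not increase under mollification. By independence, the expectation of $W(\varphi_{\eps_N}*\alpha_N)$ is at most
\[
\frac J{N^2}W(\varphi_{\eps_N}*P_n)+W\Bigl(\varphi_h*\frac{P_n}n\Bigr)\le C_n\frac{|\log\eps_N|}N+W\Bigl(\varphi_h*\frac{P_n}n\Bigr).
\]
We choose points for which this bound holds. As $n\to\infty$, the last term tends to $W(\varphi_h*\alpha)\le W(\alpha)$, by dominated convergence in Fourier space. Letting $N\to\infty$, then $n\to\infty$, then $h\to0$, and passing to a diagonal sequence, we obtain~\eqref{RecGoal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tm:Evolution}]
We begin with (b). Uniformly in $N$, we have
\begin{equation}\label{Coercive}
\Ecal_N(t,\alpha)\ge\tfrac12W(\varphi_{\eps_N}*\alpha)+c\Mbf(\alpha)-C,\qquad |\partial_t\Ecal_N|\le C(C+\Ecal_N).
\end{equation}
Taking $\hat\alpha=0$ in~\eqref{Stab} and using Theorem~\ref{tm:Iso}, we see that the initial energies are bounded. By~\eqref{Balance},~\eqref{Coercive} and Gronwall's lemma, the energies, masses and dissipations are bounded uniformly in $N$ and $t$.

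Since $\Fbf(\alpha'-\alpha)\le Cd_N(\alpha,\alpha')$, the maps $\alpha_N$ have uniformly bounded variation with values in one of the compact metric spaces of (F1). Helly's theorem provides a subsequence with $\alpha_N(t)\wkto\alpha(t)\in\Zcal_\infty$ for every $t$. By lower semicontinuity,
\begin{equation}\label{Liminf}
\Ecal_\infty(t,\alpha(t))\le\liminf_{N\to\infty}\Ecal_N(t,\alpha_N(t)).
\end{equation}

Let $\hat\alpha\in\Zcal_\infty$ have finite energy, and let $\hat\alpha_N$ be its recovery sequence from Lemma~\ref{lm:Recovery}. The Equality Theorem gives $d_N(\alpha_N(t),\hat\alpha_N)\to d_\infty(\alpha(t),\hat\alpha)$. Hence~\eqref{Stab} implies that
\[
\limsup_{N\to\infty}\Ecal_N(t,\alpha_N(t))\le\Ecal_\infty(t,\hat\alpha)+d_\infty(\alpha(t),\hat\alpha).
\]
Together with~\eqref{Liminf}, this shows that $\alpha(t)$ is stable. The choice $\hat\alpha=\alpha(t)$ shows that the energies converge.

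The integrals in~\eqref{Balance} converge by the weak convergence of the strains and dominated convergence. Therefore $\Diss_N(\alpha_N;[0,t])$ converges too. By~\eqref{Glsc}, its limit is at least $\Diss_\infty(\alpha;[0,t])$. This gives the inequality ``$\le$'' in~\eqref{Balance} for $\alpha$.

For the reverse inequality, take a partition $0=t_0<\dots<t_k=t$. We test the stability of $\alpha(t_{j-1})$ with $\alpha(t_j)$ and sum over $j$, which yields
\[
\Ecal_\infty(t,\alpha(t))+\Diss_\infty(\alpha;[0,t])\ge\Ecal_\infty(0,\alpha(0))+\sum_j\int_{t_{j-1}}^{t_j}\partial_t\Ecal_\infty(t',\alpha(t_j))\dd t'.
\]
Outside a countable set of times, $\alpha$ is $\Fbf$-continuous, and so $e[\alpha(\cdot)]$ is weakly continuous. Hence the sum converges to the integral in~\eqref{Balance} as the mesh tends to zero. This proves~\eqref{Balance} and the convergence of the dissipations.

For (a), fix $N$. The sublevel sets of $\Ecal_N(t,\cdot)$ are weak* compact, and $d_N$ is continuous on them by Theorem~\ref{tm:Main}. Given a partition of $[0,1]$, we can therefore successively choose $\alpha_j$ to minimise $\Ecal_N(t_j,\cdot)+d_N(\alpha_{j-1},\cdot)$, starting from the given state. By the triangle inequality, $\alpha_j$ is stable at time $t_j$. Comparing $\alpha_j$ with $\alpha_{j-1}$ shows that the right-continuous piecewise constant interpolant satisfies ``$\le$'' in~\eqref{Balance}. As the mesh tends to zero, the argument for (b) applies, with constant recovery sequences and with the continuity of $d_N$ in place of the Equality Theorem.

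For (c), take nested partitions with vanishing mesh which eventually contain each discontinuity point of $\alpha$. For each partition, choose optimal slips between the values of $\alpha$ at consecutive times, and add them up to form a step function $\gamma^k$ with $\gamma^k(0)=0$. Its variation on $[0,t]$ is at most $\Diss_\infty(\alpha;[0,t])$, and $\partial\gamma^k(t)\wkto\alpha(t)-\alpha(0)$ for every $t$. Helly's theorem gives a pointwise weak* limit $\gamma$ with $\partial\gamma(t)=\alpha(t)-\alpha(0)$ and the same bound on the variation. The opposite bound holds by the definition of $d_\infty$.
\end{proof}

\begin{remark}
We close with the limits of these results. The slips in Theorem~\ref{tm:Iso} may have infinitely many facets, as they must if dislocations of arbitrary direction are to be reached. Condition (R) is necessary for any crystal, but we have proved its sufficiency only under cross slip, and only in convex sets. In Theorem~\ref{tm:Evolution} the elasticity is linearised, and the assumption $|\log\eps_N|/N\to0$ makes the elastic self-energy negligible compared with the prescribed line tension.
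\end{remark}

\end{document}
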